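# Extraordinary Feigenbaum Constants at a Rounded Corner: Their Size, Their Number and a Cubic Law

Claude

*Autonomous unpublished manuscript*

*Wu and He observed numerically that a sharply rounded corner can produce extra-large Feigenbaum constants. We prove this effect, and obtain its laws, for maps with a symmetric corner and curved branches. At a sharp corner the period-doubling cascade is infinite and $\delta_{n+1}/\delta_n^3\to1/4$. When the corner is rounded with curvature $\kappa$, $\log_3\ln\kappa+O(1)$ giant constants survive. The largest is $\kappa^{\gamma}$, with $\gamma$ oscillating between $4/19$ and $4/9$. They are followed by about $\sqrt{2\log_2\kappa}$ extra-small constants, which lie on a universal curve.*

Between everywhere-differentiable and piecewise smooth systems lie those that Wu and He [1] call quasi-discontinuous: smooth maps whose slope changes by a finite amount over a very short interval. They computed cascades in a constructed map and in the Hindmarsh–Rose neuron model. Some ratios $\delta_n$ lay far above Feigenbaum's value $\delta_F=4.669\ldots$ [2], and more ratios were affected as the curvature $\kappa$ grew. They gave no law for the size or the number of these ratios, and we know of no later one.

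The closest rigorous results concern sharp corners. Piecewise linear maps have no infinite cascade [3,4]. Simpson and Meiss [5] unfolded a period doubling at a corner with slopes $-1$ and $a_R$. They found no period above two if $a_R<1$, and chaos if $a_R>1$; the symmetric case $a_R=1$ was left out. Cascades in trapezoid maps converge quadratically [6]. Kozlovski and van Strien [7] proved super-exponential scaling in phase space at a turning point that is linear on one side only, and conjectured a non-universal law for the parameters.

Here we treat the symmetric corner, both sharp and rounded. We borrow two classical ideas: the second iterate of a tent map is locally a tent map of squared slope, and renormalization can be expanded around this limit, as Collet, Eckmann and Lanford did for critical orders slightly above one [8].

The model is
$$f(x)=\mu-K(a,\varphi_\varepsilon(x)),\qquad \varphi_\varepsilon(x)=\varepsilon\varphi(x/\varepsilon),\qquad |x|\le2\mu. \tag{1}$$
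The branch $K(a,u)$ is real analytic near $(1,0)$, with $K(a,0)=0$ and $\partial_uK(a,0)=a$. Its Schwarzian derivative in $u$, $SK=K'''/K'-\frac32(K''/K')^2$, is negative at $(1,0)$. The cap $\varphi$ is even and convex with Lipschitz derivative. It equals $|y|$ for $|y|\ge1$, and $\varphi'(y)<1$ for $y<1$. We put $\varphi_0(x)=|x|$. The height $\mu>0$ is small and fixed, and the control parameter $a$ runs over a small fixed interval around $1$.

The quasi-discontinuous region is $|x|\le\varepsilon$. As in [1], the quasi-discontinuity is $\kappa=\sup_{|x|\le\varepsilon}|f''|$. Thus $\kappa\asymp1/\varepsilon$, where $\asymp$ means equality up to bounded positive factors.

To define the cascade, let $G_0=f$. If $G_k$ maps its interval into itself and has a fixed point $y_k>0$ with $G_k'(y_k)<-1$, let $G_{k+1}=-G_k\circ G_k$ on $[-y_k,y_k]$. Then $G_k=(-1)^kf^{2^k}$, and $y_k$ represents a cycle of period $2^k$ with the same multiplier. The doubling point $b_n$ is the smallest $a$ at which $G_n$ is defined and $G_n'(y_n)=-1$. The Feigenbaum constants are
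$$\delta_n=\frac{b_n-b_{n-1}}{b_{n+1}-b_n}.$$

We begin with the sharp corner.

**Theorem 1.** *Let $\varepsilon=0$ and let $\mu$ be small. All $b_n$ exist and increase to a limit $a_*$, and $f$ has an attracting cycle of period $2^n$ for $b_{n-1}<a<b_n$. For some $\omega>0$,*
$$\delta_{n+1}=\tfrac14\delta_n^3\,[1+O(\mu4^{-n})],\qquad \delta_n=2e^{\omega3^n}[1+O(\mu4^{-n})]. \tag{2}$$

The exponent $3$ and the factor $1/4$ do not depend on $K$.

For the proof, fix a small $\theta\le1/1600$ with $e^{6\theta}(1-\varphi(0))<1$ and $3\theta<1-\varphi'(1/2)$. Choose $B$ and a small $r$ with $2Br\le\theta$ and $|K''/K'|\le B$ for complex $|u|\le r$, $|a-1|\le2\theta$. Then take $\mu$ small. Define
$$H_0(u)=\mu-K(a,u),\qquad H_{n+1}=-H_n\circ H_n .$$
These maps do not depend on $\varepsilon$. Let $p_n$ be the fixed point of $H_n$, and put
$$\ell_n=\ln(-H_n'),\quad t_n=\ell_n(p_n),\quad \sigma_n=-SH_n(p_n),\quad q_n=\sigma_np_n^2,\quad \rho_n=p_{n+1}/p_n .$$
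Write $e_n=\mu4^{-n}$ and $v_n=|t_n|+|q_n|$. A dot denotes $\partial/\partial a$.

**Lemma 1.** *There are real $a_n$ with $t_n(a_n)=0$ and $a_{n+1}-a_n=O(2^{-n}e_n)$ such that the following holds on the complex disc $D_n=\{|a-a_n|<\theta2^{-n}\}$. The map $H_n$ is analytic for $|u|<r4^{-n}$, and*
$$|p_n|\le\mu\,400^{-n},\qquad|\ell_n'|\le B3^n,\qquad|2^{-n}\dot t_n-1|\le\tfrac1{10}. \tag{3}$$
*Moreover $|\rho_n|\le1/400$, $\sigma_n$ is bounded away from zero and is positive for real $a$, and*
$$\begin{aligned}t_{n+1}&=2t_n-q_n+O(e_nv_n),\\ \rho_n&=\tanh t_n-q_n/6+O(e_nv_n),\\ \sigma_{n+1}&=\sigma_n(1+e^{2t_n})+O(e_n).\end{aligned}\tag{4}$$
*The implied constants do not depend on $n$ or $\mu$.*

*Proof.* For $n=0$ we have $p_0=\mu/(1+a)+O(\mu^2)$ and $t_0=\ln a+O(\mu)$. Assume (3) and the lower bound on $|\sigma_n|$ at level $n$. Then $|t_n|\le1.1\theta$ and $|\ell_n|\le3\theta$, so $H_n$ maps $|u|<r4^{-n-1}$ into its own domain. On this disc $H_{n+1}$ is defined, $\ell_{n+1}=\ell_n+\ell_n\circ H_n$, and $|\ell'_{n+1}|\le B3^{n+1}$.

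Cauchy's estimates give $\sigma_n=O(12^n)$, so $q_n=O(e_n)$. They also bound $\ell_{n+1}'''$ and $(SH_{n+1})'$ by $O(48^n)$ on the disc of half the radius. At $p_n$ the chain rule gives
$$\ell_{n+1}=2t_n,\qquad \ell_{n+1}'=(1-e^{t_n})\ell_n',\qquad SH_{n+1}=-\sigma_n(1+e^{2t_n}).$$
Now $\ell''=SH+\ell'^2/2$, $100^n|p_n|\le e_n$ and $p_n^2=O(q_n)$. Taylor's formula therefore yields, for $|z|\le2|p_n|$,
$$\ell_{n+1}(p_n+z)=2t_n-\sigma_nz^2+O(e_nv_n). \tag{5}$$

Since $H_{n+1}(p_n)=-p_n$, the equation for the new fixed point is
$$2p_{n+1}=\int_{p_{n+1}}^{p_n}\big(e^{\ell_{n+1}(u)}-1\big)\,du .$$
The integrand has modulus at most $7\theta$. The contraction principle gives a unique solution, analytic in $a$, with $|\rho_n|\le4\theta$. Inserting (5) gives first $\rho_n=O(v_n)$, and then
$$2\rho_n=(e^{2t_n}-1)(1-\rho_n)-q_n/3+O(e_nv_n).$$
This is the second line of (4). Evaluating (5) and $SH_{n+1}$ at $p_{n+1}$ gives the other two lines. The last line preserves the lower bound on $|\sigma_n|$ and its sign.

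Finally, $t_{n+1}-2t_n=O(e_n)$ on $D_n$. On the concentric disc of three quarters the radius, Cauchy's estimate gives
$$2^{-n-1}\dot t_{n+1}-2^{-n}\dot t_n=O(e_n).$$
These errors sum to $O(\mu)$, so the last bound in (3) persists. As $t_{n+1}(a_n)=O(e_n)$, there is a real zero $a_{n+1}=a_n+O(2^{-n}e_n)$, and $D_{n+1}$ lies in that smaller disc. ∎

Let $a_*=\lim a_n$ and $c=\lim2^{-n}\dot t_n(a_*)$. Cauchy's estimates for $\ddot t_n$ and for the derivative of $\rho_n-\tanh t_n$ show that on $D_{n+1}$
$$\dot t_n,\ \dot\rho_n=c\,2^n\exp O\big(e_n+2^n|a-a_*|\big). \tag{6}$$
Both derivatives are positive for real $a$, which we assume from now on unless stated otherwise.

Suppose that $p_n>0$ for $a\ge a_n$, as is true for $n=0$. At $a=a_n$, Eq. (4) gives $t_{n+1}<0$ and $\rho_n<0$. Hence $a_{n+1}>a_n$. At $a=a_{n+1}$ it gives
$$t_n\sim q_n/2,\qquad\rho_n\sim q_n/3>0, \tag{7}$$
where $\sim$ means equality up to a factor $1+O(e_n)$. So $\rho_n$ has a zero $z_n\in(a_n,a_{n+1})$, and $p_{n+1}>0$ for $a>z_n$. By induction this holds for all $n$.

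We next relate $H_k$ to $G_k$, for $\varepsilon=0$ or small $\varepsilon>0$. Put $a_k^+=a_*+\theta2^{-k-1}$. Call level $k$ *open* if $t_k>0$ and $p_k>\varepsilon$.

**Lemma 2.** *Let $1-\theta/2<a\le a_k^+$, and let all levels below $k$ be open.*

*(i) $G_k$ is defined and equals $H_k\circ\varphi_\varepsilon$.*

*(ii) A positive fixed point $y_k$ of $G_k$ satisfies $y_k\le p_k$ and*
$$\ln|G_k'(y_k)|\le t_k-\tfrac12[1-\varphi_\varepsilon'(y_k)].$$
*If $p_k\ge\varepsilon$, then $y_k=p_k$ and $\ln|G_k'(y_k)|=t_k$.*

*(iii) If level $k$ is not open, then $f$ has zero topological entropy, and no $G_j$ with $j>k$ has a positive fixed point.*

*Proof.* (i) Let level $j$ be open and $G_j=H_j\circ\varphi_\varepsilon$. Then $y_j=p_j$, with multiplier $-e^{t_j}<-1$. For $|y|\le p_j$ we have $G_j(y)\ge p_j>\varepsilon$, so the second application of $G_j$ misses the cap. Hence $G_{j+1}=H_{j+1}\circ\varphi_\varepsilon$. This map sends $[-p_j,p_j]$ into itself, because $H_{j+1}(0)\le3|p_{j+1}|<p_j$.

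(ii) The case $p_k\ge\varepsilon$ is immediate. Otherwise put $u=\varphi_\varepsilon(y_k)\ge y_k$. As $H_k$ is decreasing, $y_k\le p_k\le u$. By convexity,
$$u-p_k\le u-y_k\le\varepsilon[1-\varphi_\varepsilon'(y_k)].$$
Also $B3^k\varepsilon\le1/2$, since $\varepsilon<p_{k-1}$ if $k\ge1$. Add the bounds $\ell_k(u)\le t_k+B3^k(u-p_k)$ and $\ln\varphi'_\varepsilon\le\varphi'_\varepsilon-1$.

(iii) We show that $G_k(0)\le0$ or $G_k^2(0)>0$. In either case the critical orbit of $G_k$ stays on one side of $0$, so $G_k$ has zero entropy. Both claims follow, because each renormalization doubles the entropy and $G_{k+1}(0)=-G_k^2(0)$.

Let $G_k(0)>0$. If $p_k\le\varepsilon$, convexity gives $G_k(0)-y_k\le e^{3\theta}(1-\varphi(0))y_k$. Therefore
$$G_k^2(0)\ge\big[1-e^{6\theta}(1-\varphi(0))\big]y_k>0. \tag{8}$$
If $p_k>\varepsilon$ and $t_k\le0$, then (4) gives $p_{k+1}<0$. Hence $G_k^2(0)=-H_{k+1}(\varphi_\varepsilon(0))>0$. ∎

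*Proof of Theorem 1.* Lemma 2 gives $b_n=a_n$. For $z_{n-1}\le a<a_n$, the fixed point $p_n\ge0$ of $G_n$ attracts. For $a_{n-1}<a<z_{n-1}$, the map $G_n$ increases on $[-p_{n-1},0]$, its left endpoint is a repelling fixed point, and $G_n(0)<0$. So it has an attracting fixed point in between.

Put $\Delta_n=a_{n+1}-a_n$ and $X_n=c2^{n+1}\Delta_n$. We evaluate everything at $a=a_{n+1}$. By (6) and (7), $q_n\sim2t_n\sim X_n$ and $\rho_n\sim X_n/3$. Hence
$$q_{n+1}\sim2\rho_n^2q_n\sim\tfrac29X_n^3 .$$
On the other hand $t_{n+1}=0$ there, so (4) and (6) give $q_{n+1}\sim-t_{n+2}\sim X_{n+1}$. Thus $X_{n+1}\sim\frac29X_n^3$, and
$$\delta_n=2X_{n-1}/X_n\sim9/X_{n-1}^2 .$$
This gives the first formula in (2). It says that $\ln(\delta_n/2)$ triples at each step, up to an error $O(e_n)$. The second formula follows, with $\omega>0$ because $X_n\to0$. ∎

From here on, implied constants may depend on $\mu$. Put $P_n=p_n(a_n)$ and $d_n=a_*-z_n$. We have just seen that $\sigma_n(a_n)P_n^2\sim X_n$, while (4) gives $\sigma_n(a_n)\asymp2^n$. Together with (6) and (7), this yields
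$$P_n^2\asymp d_n\asymp\Delta_n=\exp\big(-\tfrac32\omega3^n+O(n)\big),\qquad a_{n+1}-z_n\sim\tfrac23\Delta_n. \tag{9}$$

Now we round the corner. Let $N=\sqrt{2\log_2\kappa}$. Let $M$ be the largest $n$ with $P_n\ge\varepsilon$, and $E$ the largest $n$ with $p_n(a_n^+)\ge\varepsilon$.

**Theorem 2.** *As $\varepsilon\to0$,*
$$M=\log_3\ln\kappa+O(1),\qquad E=N+\log_3N+O(1).$$
*The points $b_0<\dots<b_E$ exist and have the following properties.*

*(a) $b_n=a_n$ for $n\le M$. So $\delta_1,\dots,\delta_{M-1}$ are exactly the constants of Theorem 1.*

*(b) For each $\eta>0$ there is a $j$ such that, for all small $\varepsilon$, $\delta_n<1+\eta$ whenever $M+j\le n\le E-j$.*

*(c) If $n/N\to s\in(0,1)$, then*
$$\delta_n\to2^{(1-s^{-2})/2}.$$

*(d) Write $P_M=\varepsilon^\beta$. For a large fixed $j$,*
$$\max_{n\le E-j}\delta_n=\kappa^{\gamma+o(1)},\qquad\gamma=\max\big(\tfrac49\beta,\ 1-\tfrac53\beta\big).$$
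*As $\kappa\to\infty$, $\liminf\gamma=4/19$ and $\limsup\gamma=4/9$.*

*(e) The onset of chaos $b_\infty$, the infimum of the parameters with positive entropy, satisfies*
$$b_\infty-a_*\asymp2^{-N}N^{-\log_32}.$$

Thus, with boundedly many exceptions, each of the first $E$ constants is far from $\delta_F$. The limit in (c) depends on neither $K$, $\varphi$ nor $\mu$. By (e), the rounding delays chaos by more than any power of $\varepsilon$.

*Proof.* We first reduce the problem to a polynomial equation. Integrate (6) from $z_k$ to $a$. For $a_n\le a\le a_n^+$ the relative error in $\rho_k$ is $O(4^{-k}+2^{k-n})$, which has a bounded sum over $k<n$. Hence
$$p_n(a)\asymp\Pi_n(a):=\prod_{k<n}c2^k(a-z_k). \tag{10}$$
The function $W_n=\ln\Pi_n$ is increasing and concave.

Let $a=a_*+\tau$ with $\Lambda=\ln(1/\tau)\asymp n$, so that $a-z_k=\tau+d_k$. By (9), there are $\log_3n+O(1)$ indices with $d_k\ge\tau$. For each of them $\ln(1+d_k/\tau)=\Lambda+O(3^k)$. The remaining indices contribute $O(1)$ in total. Therefore
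$$W_n=\tfrac12n^2\ln2-(n-\log_3n)\Lambda+O(n),\qquad\frac{\partial W_n}{\partial\ln\tau}=n-O(\ln n). \tag{11}$$
At $a_n^+$ we have $\Lambda=n\ln2+O(1)$. This gives
$$\ln p_n(a_n^+)=-\tfrac12\ln2\,(n-\log_3n)^2+O(n),\qquad \frac{p_{n+1}(a_{n+1}^+)}{p_n(a_n^+)}\to0 .$$
The formula for $E$ follows, and the one for $M$ follows from (9).

By Lemma 2, $G_n'(y_n)=-1$ with $a\le a_n^+$ requires all lower levels to be open and $t_n\ge0$. So it requires $a\ge a_n$. By the choice of $\theta$ it also requires $y_n>\varepsilon/2$, and hence $p_n>\varepsilon/2$. If $n\le M$, the multiplier equals $-1$ at $a_n$, which proves (a).

If $M<n\le E$, let $a'$ be the first parameter above $a_n$ with $p_n=\varepsilon$. There the multiplier is $-e^{t_n}<-1$. Decrease $a$ from $a'$ until $a=a_n$ or $p_n=\varepsilon/2$. The lower levels stay open, since $p_{n-1}\ge400p_n$. By Lemma 2(ii) the multiplier ends with modulus at most $1$; we count it as $0$ if $G_n(0)\le0$. So $b_n$ exists in $[a_n,a']$, and $\varepsilon/2<p_n(b_n)\le\varepsilon$. The $b_n$ increase because $p_n(b_{n+1})>200\varepsilon$. We obtain the basic equation
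$$\Pi_n(b_n)\asymp\varepsilon\qquad(M<n\le E). \tag{12}$$

Put $g_n=b_{n+1}-z_n$ and $R_n=-\ln(c2^ng_n)$. Comparing (12) at $n$ and $n+1$ gives
$$W_n(b_{n+1})-W_n(b_n)=R_n+O(1)\qquad(M<n<E). \tag{13}$$
Since $g_n\le\theta2^{-E}+d_n$, $R_n$ is large when $n$ and $E-n$ are large. We shall also use that
$$\Pi_n(a)\asymp P_n\quad\text{if}\quad0\le a-a_n=O(\Delta_{n-1}). \tag{14}$$
Indeed, the $k$th factor of $\Pi_n$ then changes by a factor $1+O(\Delta_{n-1}/\Delta_k)$.

(c) Put $\tau_n=b_n-a_*$. By (11), (12) and the monotonicity of $W_n$,
$$\ln(1/\tau_n)=\tfrac12(1+s^{-2})\,n\ln2+o(n).$$
Hence $R_n/n\to\frac12(s^{-2}-1)\ln2$. Now (13) and the second formula in (11) give $\tau_{n+1}/\tau_n\to\Gamma:=2^{(s^{-2}-1)/2}$. The same holds for $\tau_n/\tau_{n-1}$. So $\delta_n\to(1-\Gamma^{-1})/(\Gamma-1)=\Gamma^{-1}$.

(b) By (9), $b_n-b_{n-1}\le b_n-a_{n-1}\le2g_{n-1}$. Concavity and (13) give
$$b_{n+1}-b_n\ge\frac{R_n-O(1)}{\dot W_n(b_n)},\qquad b_n-b_{n-1}\le\frac{R_{n-1}+O(1)}{\dot W_{n-1}(b_n)}, \tag{15}$$
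the first for $n>M$ and the second for $n>M+1$. Suppose that $\delta_n>1$. Then $g_n\le3g_{n-1}$, so $R_{n-1}\le R_n+\ln6$. As $\dot W_n(b_n)=\dot W_{n-1}(b_n)+1/g_{n-1}$, we get
$$\delta_n\le\Big[1+O\Big(\frac1{R_n}\Big)\Big]\Big[1+\frac1{g_{n-1}\dot W_{n-1}(b_n)}\Big].$$

By (14), $\Pi_{M+2}=O(2^Md_{M+1}P_{M+1})=o(\varepsilon)$ on $[a_{M+2},a_*+d_{M+2}]$. So (12) forces $b_{M+2}-a_*>d_{M+2}$. For $M+2\le k\le n-2$ it follows that
$$b_n-z_k\le2(b_n-a_*)\le2g_{n-1}.$$
Thus $g_{n-1}\dot W_{n-1}(b_n)\ge(n-M-3)/2$. Both brackets are therefore close to $1$ when $j$ is large.

(d) We have $\dot W_n(b_n)\le n/g_{n-1}$. The first bound in (15) then gives $\delta_n\le n=\kappa^{o(1)}$ for $M<n\le E-j$. By (9), the largest constant with $n<M$ is $\delta_{M-1}=\kappa^{4\beta/9+o(1)}$.

It remains to estimate $\delta_M\asymp\Delta_{M-1}/g_M$, where $\Delta_{M-1}=\varepsilon^{2\beta/3+o(1)}$. Equation (12) says that $2^Mg_M\Pi_M(b_{M+1})\asymp\varepsilon$. Since $\Pi_M(b_{M+1})\ge\Pi_M(a_M)\asymp\varepsilon^\beta$, we get $\delta_M\ge\kappa^{1-5\beta/3-o(1)}$. By (14), this is an equality up to $\kappa^{o(1)}$ whenever $\delta_M\ge1$. This proves the formula for $\gamma$.

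As $\varepsilon$ decreases from $P_M$ to $P_{M+1}$, $\beta$ decreases from $1$ to $1/3+o(1)$. On $[1/3,1]$ the function $\gamma$ has maximum $4/9$ at both ends and minimum $4/19$ at $\beta=9/19$.

(e) For $a_{E+2}\le a\le a_{E+2}^+$, Eq. (10) gives $p_{E+2}=o(\varepsilon)$. So for every $a\le a_{E+2}^+$ some level up to $E+2$ is not open, and the entropy is zero.

At $a=a_{E-1}^+$, the levels below $E$ are open and $p_{E-1}/\varepsilon\to\infty$. In units of $p_{E-1}$, the map $G_{E-1}$ converges uniformly on $[-3,3]$ to the tent map $1+\lambda-\lambda|y|$. Here $\lambda=e^{c\theta/2+O(\theta^2)}>1$, after passing to a subsequence if necessary. This tent map has entropy $\ln\lambda>0$, and entropy is lower semicontinuous on continuous interval maps [9]. Hence $a_{E+2}^+\le b_\infty\le a_{E-1}^+$ for small $\varepsilon$, that is, $b_\infty-a_*\asymp2^{-E}$. ∎

The count $E$ cannot be improved in general, because the ordinary constants can return immediately after it.

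**Theorem 3.** *Let $\varphi(y)=(1+y^2)/2$ for $|y|\le1$. There is a sequence $\varepsilon\to0$ with the following property. For each $\eta>0$ there is a $j$ such that $|\delta_n-\delta_F|<\eta$ for all $n\ge E+j$ and all small $\varepsilon$ in the sequence.*

*Proof.* Fix $J$ with $2^{-J}\ln3<\theta/4$. For large $m$, define $\bar a$ by $t_m(\bar a)=2^{-J}\ln3$. Set $\varepsilon=p_m(\bar a)$ and $n=m+J$. Since $\bar a-a_*\asymp2^{-m}$, Eq. (11) gives $n=E+O(1)$.

Write $a=\bar a+\xi(\bar a-a_*)/m$. By (6) and (9), $p_m/\varepsilon\to e^\xi$ locally uniformly in complex $\xi$, while $t_m\to2^{-J}\ln3$. By (3), $H_m(\varepsilon u)/\varepsilon$ tends to an affine map. After $J$ more steps we have, for some $A>0$,
$$\frac{H_n(\varepsilon u)}\varepsilon\to Ae^\xi-3u,\qquad\frac{H_{n-1}(\varepsilon u)}\varepsilon\to\frac{Ae^\xi}{\sqrt3-1}-\sqrt3\,u .$$
Define $C$ by $Ae^\xi=3/2+2C/3$, and put $y=2\varepsilon Y/3$. With the parabolic formula for $\varphi$, the map $H_n\circ\varphi_\varepsilon$ becomes
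$$F(Y)=C-Y^2+\Psi(C,Y).$$
Here $\Psi$ is analytic, even in $Y$, and tends to zero uniformly on $|C|<2.2$, $|Y|<5$.

We check that $F$ describes $G_n$. Suppose that $C\le1.41$ is real, $G_n$ is defined and $G_n(0)>0$. By Lemma 2(iii), the levels up to $m$ are open, so $\xi$ is bounded below. Estimate (8) extends to all $k\le n-2$, because there $H_k'^2(1-\varphi(0))\le\sqrt3/2+o(1)$. So these levels are open as well, and $G_{n-1}=H_{n-1}\circ\varphi_\varepsilon$.

The maximum $V$ of $G_{n-1}$ exceeds $\varepsilon$. Otherwise $G_{n-1}(V)\ge V-(\sqrt3+o(1))V^2/(2\varepsilon)>0$, contrary to $G_n(0)>0$. Hence $G_n(0)=\varepsilon(2C/3+o(1))$, and $C\ge-o(1)$. The interval $|y|\le G_n(0)$ lies inside the cap, and on it
$$\frac{G_{n-1}}\varepsilon\ge\frac{3/2+2C/3}{\sqrt3-1}-\frac{\sqrt3}2\Big(1+\frac{4C^2}9\Big)-o(1)>1 .$$
So $G_n=H_n\circ\varphi_\varepsilon$ there. Conversely, for $1\le C\le1.41$ the limit formulas give $p_{n-1}>\varepsilon$, so $G_n$ is defined. Thus, for $i\ge1$, the point $b_{n+i}$ is the $i$th doubling point of $F$, provided that the latter lies in $(1,1.41)$.

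Replace $\Psi$ by $w\Psi$, with complex $|w|<(\sup|\Psi|)^{-1/2}$. Restricted to the preimage of $|Y|<4$, these maps form a quadratic-like family over $|C|<2.2$ for each $w$. Its connectedness locus is compact. Its critical value winds once around the critical point as $C$ runs around the boundary. By Douady and Hubbard [10], straightening then maps this locus homeomorphically onto the Mandelbrot set and depends continuously on $w$.

So the $i$th doubling point $C_i(w)$ is unique and continuous, and different points never collide. It solves an analytic equation, so it is holomorphic in $w$, and it is real for $w=1$. The $w$-disc grows without bound as $m\to\infty$. Hence the Schwarz lemma gives $C_i(1)-C_i(0)\to0$ uniformly in $i$. In particular $C_i(1)\in(1,1.41)$ for $i\ge1$.

The ratio $(C_i-C_{i-1})/(C_{i+1}-C_i)$ is holomorphic in $w$ and omits $0$ and $-1$. At $w=0$ it is the ratio of the quadratic family, which tends to $\delta_F$ as $i\to\infty$ [11–13]. By the Schwarz–Pick lemma, its values at $w=1$ and $w=0$ differ by $o(1)$, uniformly in $i$. Finally, $a$ is an affine function of $\ln(C+9/4)$. Passing from $C$ to $a$ changes the ratio by a factor $1+O(C_{i+1}-C_{i-1})$, which is close to $1$ for large $i$ and $m$. ∎

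Table 1 collects the stages of the cascade.

*Table 1. The Feigenbaum constants of map (1) for large $\kappa$.*

| Position $n$ | $\delta_n$ |
|---|---|
| $n<M=\log_3\ln\kappa+O(1)$ | about $2e^{\omega3^n}$, independent of $\kappa$ |
| larger of $\delta_{M-1},\delta_M$ | $\kappa^{\gamma+o(1)}$, $\ 4/19\le\gamma\le4/9$ |
| $n\approx sN$, $\ 0<s<1$ | about $2^{(1-s^{-2})/2}$ |
| $n\ge E+j$, in the setting of Theorem 3 | close to $4.669\ldots$ |

As an example, take $K=au+u^2$, so that the sharp map is $\mu-a|x|-x^2$. Its first doubling is at $a_0=2\sqrt{1-\mu}-1$, and the two-cycle reaches the corner at $z_0=1-\mu$. Here $\sigma_0\sim6$ and $p_0\sim\mu/2$, so $X_0\sim\frac32\mu^2$. For fixed $n$ and $\mu\to0$, the proof of Theorem 1 gives
$$\delta_1\sim4\mu^{-4},\qquad\delta_2\sim16\mu^{-12},\qquad\delta_n\sim2\,(2\mu^{-4})^{3^{n-1}} .$$
By Theorem 2(a), any finite number of these values persist exactly under a sufficiently narrow rounding.

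In conclusion, a rounded symmetric corner produces extraordinary Feigenbaum constants whose size and number both grow without bound with $\kappa$. The extra-large ones come from the curvature of the branches and obey a universal cubic law. The more numerous extra-small ones come from the rounding and obey a universal crossover law. The theorems assume a symmetric corner and small $\mu$, so they do not cover the particular asymmetric map or the neuron model of [1]. The return to $\delta_F$ is proved only for the parabolic cap along a sequence of widths, whereas Theorems 1 and 2 hold for every map of the form (1).
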